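\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\hol}{hol}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\subset}{\subseteq}
\newcommand{\define}[1]{\emph{#1}}

\begin{document}

\title{Circle Squaring with Connected Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Suppose that $N$ connected open pieces are cut from a disk and rearranged
  inside a square of the same area. We show that the least possible wasted
  area has order $N^{-2}$, however complicated the pieces may be. More
  generally, for two planar convex bodies of equal area, the least waste has
  order $N^{-2}$ if their boundaries have different distributions of
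  curvature, and is $o(N^{-2})$ otherwise. This is a sharp quantitative form
  of a theorem of Dubins, Hirsch, and Karush. In contrast, we show that the
  circle can be squared exactly with Borel pieces that are connected and
  locally connected. An appendix answers a question of Marks and Unger about
  marker sets for amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

Tarski asked in 1925 whether a disk can be split into finitely many sets
whose images under suitable isometries partition a square \cite{T}. For
polygons, the Wallace--Bolyai--Gerwien theorem gives a better answer than
such a question demands: two polygons of equal area can be cut into the same
finite collection of polygonal pieces. No such dissection exists for the
disk. Call two planar sets \define{scissors congruent} if they can be
dissected into pairwise congruent closed Jordan domains, finitely many in
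number and with disjoint interiors.

\begin{thm}[Dubins, Hirsch, and Karush \cite{DHK}]\label{DHK_thm}
  The only convex bodies scissors congruent to a disk are its translates.
\end{thm}

Laczkovich \cite{L} nevertheless gave a positive answer to Tarski's question,
and later work has made the pieces increasingly regular. They can be taken to
be Lebesgue measurable (Grabowski, M\'ath\'e, and Pikhurko \cite{GMP}), Borel
(Marks and Unger \cite{MU}), Jordan measurable (M\'ath\'e, Noel, and Pikhurko
\cite{MNP}), or simultaneously $F_\sigma$ and $G_\delta$ (Unger, Varadarajan,
and Weilacher \cite{UVW}). Passing to interiors in \cite{MNP}, one finds
finitely many disjoint \emph{open} sets which fill a disk up to a null set,
and whose translates fill a square up to a null set.

This paper concerns the gap between these results and Theorem~\ref{DHK_thm}.
Can the open sets be connected? If not, can a fixed number of connected
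pieces make the error arbitrarily small? One might hope to join the large
components of each piece by thin corridors. Theorem~\ref{DHK_thm} does not
exclude this. Its proof counts circular arcs in the boundaries of the pieces,
and an arbitrarily small perturbation destroys all such arcs.

Let $K, L \subset \R^2$ be convex bodies of equal area, and let $\lambda$ be
Lebesgue measure. A \define{partial dissection} of $K$ into $L$ consists of
disjoint connected open sets $U_1, \ldots, U_n \subset K$ and isometries
$g_1, \ldots, g_n$ such that the sets $g_i U_i$ are disjoint subsets of $L$.
Reflections are allowed. Its \define{waste} is $\lambda(K) - \sum_i
\lambda(U_i)$. Let $\delta_N(K,L)$ be the infimum of the waste over all
partial dissections with at most $N$ pieces.

The curvature $\kappa$ of $\partial K$ exists almost everywhere with respect
to arc length. The \define{curvature distribution} of $K$ is the finite
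measure on $(0,\infty)$ given by
\[\nu_K(E) = \text{length of } \{x \in \partial K : \kappa(x) \in E\}.\]
It is zero for a polygon, and is a point mass of size $2\pi$ at $1$ for the
unit disk. Our main theorem is the following dichotomy.

\begin{thm}\label{main_thm}
  Suppose $K, L \subset \R^2$ are convex bodies of equal area.
  \begin{enumerate}
  \item If $\nu_K \neq \nu_L$, then there are $c, C > 0$ such that for every
  $N \geq 1$,
  \[c N^{-2} \leq \delta_N(K,L) \leq C N^{-2}.\]
  \item If $\nu_K = \nu_L$, then $\delta_N(K,L) = o(N^{-2})$.
  \end{enumerate}
\end{thm}

\begin{cor}\label{disk_cor}
  If $K$ is a disk and $L$ is a convex body of the same area which is not a
  disk, then $\delta_N(K,L)$ has order $N^{-2}$. In particular, the circle
  cannot be squared with finitely many connected open pieces, even up to a
  null set.
\end{cor}

The upper bound comes from dissecting inscribed polygons. So spirals, combs,
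and domains with wild boundaries improve on this obvious method by at most a
constant factor. The lower bound also constrains every solution of Tarski's
problem: any $N$ components of the interiors of the pieces miss an area of at
least $cN^{-2}$. The closest quantitative result we know of is due to
Kranakis, Krizanc, and Urrutia \cite{KKU}, who obtained linear bounds on the
number of pieces in exact dissections of a regular polygon into a square. The
restriction to isometries matters, since Hertel and Richter \cite{HR} squared
the circle with Jordan domains using affine maps.

It also matters that the pieces are open. Dekker and de Groot \cite{DdG}
showed that the pieces in the Banach--Tarski paradox can be connected and
locally connected. We prove the corresponding refinement of Borel circle
squaring.

\begin{thm}\label{borel_thm}
  Suppose $k \geq 2$ and $A, B \subset \R^k$ are convex bodies of equal
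  volume. Then $A$ and $B$ are equidecomposable by translations using Borel
  pieces that are connected and locally connected.
\end{thm}

These results complement the theorem of Marks and Unger and are narrower in
scope. In particular, we do not determine the best constants in
Theorem~\ref{main_thm}, and Theorem~\ref{borel_thm} takes their theorem as an
input.

The idea behind the lower bound is to study the wasted regions instead of the
pieces. In Section~\ref{surface_section} we glue the wasted part of $K$ to
the wasted part of $L$. The resulting surface has small area, and its Euler
characteristic depends only on the number of pieces. In
Section~\ref{arc_section} we use a measure preserving flow and the classical
formulas of integral geometry (see \cite{Sa}) to find many short disjoint
arcs in this surface. Its topology forces most of them to be parallel, and
three short parallel arcs match a part of $\partial K$ with a part of
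$\partial L$ of nearly the same curvature. We finish the proof in
Section~\ref{main_section}, and prove Theorem~\ref{borel_thm} in
Section~\ref{borel_section}. Appendix~\ref{marker_appendix} is independent of
the rest of the paper. It gives a short solution of the problem on marker
sets posed in \cite{MU}.

\section{Preliminaries}

A \define{convex body} is a compact convex set with nonempty interior. Until
the end of Section~\ref{main_section} we fix convex bodies $K, L \subset
\R^2$ of equal area. Constants implied by $O(\cdot)$ depend only on $K$ and
$L$.

A bounded connected open set $U \subset \R^2$ contains closed simple polygons
of area arbitrarily close to $\lambda(U)$. Indeed, take finitely many
disjoint closed squares filling most of $U$, and join them in a tree by thin
disjoint polygonal corridors in $U$. So in computing $\delta_N(K,L)$ it
suffices to consider \define{polygonal} partial dissections. These consist of
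$n \leq N$ disjoint closed simple polygons $P_i \subset \inter K$, with $n
\geq 1$, and isometries $g_i$ such that the polygons $g_i P_i \subset \inter
L$ are disjoint. There is no bound on their numbers of sides.

Parametrize $\partial K$ and $\partial L$ counterclockwise by arc length. Fix
$\Lambda \geq 1$ such that on either curve, the shorter arc between two
points has length at most $\Lambda$ times their distance. The angle
$\theta(s)$ of the forward tangent is nondecreasing, and $\kappa(s) =
\theta'(s)$ wherever the derivative exists. Given $\gamma \in (0,1)$ and $h >
0$, say that $s$ is \define{$(\gamma,h)$-regular} if $\kappa(s)$ exists and
\[|\theta(t) - \theta(s) - \kappa(s)(t-s)| \leq \gamma h
\quad \text{whenever } |t - s| \leq 4 \Lambda h.\]
For fixed $\gamma$, the set of points that are not $(\gamma,h)$-regular has
length tending to $0$ as $h \to 0$. If $s$ is $(\gamma,h)$-regular, then on
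this range of $t$ the curve stays within $O(\gamma h^2)$ of the unit speed
circle or line of curvature $\kappa(s)$ tangent to it at $s$.

For distinct $x_1, x_2, x_3 \in \R^2$ spanning a triangle of signed area $T$,
let
\[k(x_1,x_2,x_3) = \frac{4T}{|x_1 - x_2|\,|x_2 - x_3|\,|x_3 - x_1|}.\]
Its absolute value is the curvature of the circle or line through the three
points. It is nonnegative for points in counterclockwise order on a convex
curve.

\begin{lemma}\label{curvature_lemma}
  Let $h$ be sufficiently small. Suppose the distances between $x_1, x_2,
  x_3$ lie in $[h/(4\Lambda), 4h]$.
  \begin{enumerate}
  \item If $|x_i - x_i'| = O(\gamma h^2)$ for $i = 1,2,3$, then
  $k(x_1',x_2',x_3') = k(x_1,x_2,x_3) + O(\gamma)$.
  \item If the $x_i$ lie on $\partial K$ or on $\partial L$, within arc
  length $4 \Lambda h$ of a $(\gamma,h)$-regular point $s$, then
  $|k(x_1,x_2,x_3)| = \kappa(s) + O(\gamma)$.
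  \end{enumerate}
\end{lemma}
\begin{proof}
  In (1), the area changes by $O(\gamma h^3)$. The denominator has order
  $h^3$ and changes by a factor $1 + O(\gamma h)$, while $|k| = O(1/h)$. For
  (2), apply (1) to nearby points on the tangent circle or line at $s$.
\end{proof}

\section{The surface of a partial dissection}\label{surface_section}

In this section and the next, fix a polygonal partial dissection $(P_i,
g_i)_{i \leq n}$. Let
\[K^\circ = K \setminus \bigcup_i \inter P_i \quad \text{ and } \quad
L^\circ = L \setminus \bigcup_i \inter g_i P_i.\]
Form $\Sigma$ from the disjoint union of these two \define{sheets} by
identifying each $z \in \partial P_i$ with $g_i z$. We call the $n$ resulting
circles \define{seams}. Then $\Sigma$ is a compact connected surface,
possibly nonorientable, with
\[\partial \Sigma = \partial K \sqcup \partial L \quad \text{ and } \quad
\chi(\Sigma) = 2 - 2n.\]
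Lengths and areas in $\Sigma$ are measured in the sheets. Its area $w$ is
twice the waste.

Suppose $\alpha$ is a path in $\Sigma$ with endpoints off the seams, which
crosses the seams finitely often. Record $g_i^{-1}$ when it crosses the $i$th
seam from $K^\circ$ to $L^\circ$, and $g_i$ when it crosses in the other
direction. The \define{holonomy} $\hol(\alpha)$ is the product of these
isometries, written from left to right. It is invariant under homotopies that
keep the endpoints off the seams. Paths in $\partial \Sigma$ have trivial
holonomy.

Apply to each point of $\alpha$ the holonomy of the part of $\alpha$
preceding it. The result is a continuous path in $\R^2$ of the same length,
which we call the \define{development} of $\alpha$. Hence if $\alpha$ runs
from $x$ to $y$, then
\begin{equation}\label{develop}
  |x - \hol(\alpha) y| \leq \operatorname{length}(\alpha).
\end{equation}

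An \define{essential arc} is a simple piecewise linear path that meets
$\partial \Sigma$ exactly in its two endpoints, and is not homotopic into
$\partial \Sigma$ with its endpoints fixed. Suppose we are given a nonempty
finite family of disjoint essential arcs. Call the parts of $\partial \Sigma$
between consecutive endpoints \define{intervals}, and cut $\Sigma$ along the
arcs. A component is a \define{strip} if it is a disk bounded by two
intervals and two copies of arcs. We say that the two intervals of a strip
are \define{opposite}. The following is the usual count of arcs on a surface.

\begin{lemma}\label{euler_lemma}
  At most $12n$ intervals do not belong to strips.
\end{lemma}
\begin{proof}
  Let $e(R)$ be the number of copies of arcs in the boundary of a component
  $R$. This is also its number of intervals. Each cut raises the Euler
  characteristic by one, so
  \[\sum_R \bigl(e(R)/2 - \chi(R)\bigr) = -\chi(\Sigma) = 2n - 2.\]
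  Strips contribute zero. Any other disk has $e(R) \geq 3$, since the arcs
  are essential. The remaining components have $\chi(R) \leq 0$. Thus every
  component that is not a strip contributes at least $e(R)/6$.
\end{proof}

\begin{lemma}\label{parallel_lemma}
  Suppose arcs $\alpha_1, \alpha_2, \alpha_3$ of the family start at points
  $x_1, x_2, x_3$ in counterclockwise order on $\partial K$, and end at $y_1,
  y_2, y_3$. Suppose every interval on the way from $x_1$ through $x_2$ to
  $x_3$ belongs to a strip. Then the three arcs have the same holonomy $H$,
  and the opposite intervals form a path from $y_1$ through $y_2$ to $y_3$ in
  one component of $\partial \Sigma$. If this component is $\partial K$, then
  $k(Hy_1, Hy_2, Hy_3) \leq 0$.
\end{lemma}
\begin{proof}
  Two intervals that meet at one end of an arc lie on its two sides, so their
  opposite intervals meet at its other end. Sliding across the successive
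  strips gives a homotopy between the $\alpha_i$ with endpoints in $\partial
  \Sigma$. Distinct intervals have distinct opposites, so the far endpoint
  moves monotonically and goes around its boundary component at most once.
  This proves all but the last assertion.

  Suppose the $y_i$ lie on $\partial K$. At $x_1$, the counterclockwise
  direction of $\partial K$ points to the right of $\alpha_1$. Follow this
  side along $\alpha_1$, using the orientation of the plane in each sheet.
  Both sheets lie outside the polygons. So crossing the $i$th seam
  interchanges left and right exactly when $g_i$ preserves orientation. The
  total number of crossings is even. Hence our side is on the right at $y_1$
  exactly when $H$ preserves orientation.

  For a path arriving at $\partial K$, the right side is the clockwise
  direction. Thus $y_1, y_2, y_3$ are in clockwise order if $H$ preserves
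  orientation, and in counterclockwise order otherwise. In both cases $Hy_1,
  Hy_2, Hy_3$ are in clockwise order on the convex curve $H(\partial K)$.
\end{proof}

\section{Constructing short arcs}\label{arc_section}

We now show that if $\Sigma$ has small area, then it contains many short
disjoint essential arcs. The estimate is independent of the number and the
shapes of the polygons.

\begin{lemma}\label{arc_lemma}
  There is $c > 0$ depending only on $K$ with the following property. Suppose
  $I_1, \ldots, I_M$ are disjoint open subarcs of $\partial K$ of length
  $\ell$, and $0 < \eta < c$. Then there is $J \subset \{1, \ldots, M\}$ with
  \[M - |J| = O\left(\frac{w}{\ell \eta} + \frac{w}{\ell^2}\right),\]
  and there are disjoint essential arcs $(\alpha_j)_{j \in J}$ such that
  $\alpha_j$ starts in $I_j$ and has length at most $3\eta$.
\end{lemma}
\begin{proof}
  We define a flow on pairs $(z,v)$, where $z$ is a point of a sheet and $v$
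  is a unit vector. Inside a sheet, $z$ moves with velocity $v$. On reaching
  a side of $P_i$ in $K^\circ$, it continues from $g_i z$ in $L^\circ$ with
  velocity $-(Dg_i) v$, where $Dg_i$ is the linear part of $g_i$. Since $v$
  points into $P_i$, the new velocity points out of $g_i P_i$. We use the
  same rule with $g_i^{-1}$ to pass from $L^\circ$ to $K^\circ$. The motion
  stops at $\partial \Sigma$. We discard the null set of trajectories that
  meet a vertex of a polygon.

  Give the pairs $(z,v)$ the measure $dz\,dv$, of total mass $2 \pi w$. On a
  seam or boundary curve with unit normal $\mathbf{n}$, use the flux measure
  $d\sigma = |\langle v, \mathbf{n} \rangle|\,ds\,dv$. Straight motion and
  the rule at the seams are both invertible and preserve flux. The total flux
  through the seams is finite, and distinct trajectories starting on
  $\partial K$ never share a state. It follows that almost every such
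  trajectory crosses the seams finitely often, and so ends on $\partial
  \Sigma$. Moreover, the map sending an initial condition and a time to the
  current state is injective and takes $d\sigma\,dt$ to $dz\,dv$. Therefore
  \begin{equation}\label{santalo}
    \int \operatorname{length}(\tau)\,d\sigma(\tau) \leq 2 \pi w,
  \end{equation}
  where the integral is over trajectories starting on $\partial K$.

  Fix a closed disk $D \subset \inter K$. Let $\Omega_j$ be the set of
  initial conditions $(x,v)$ with $x \in I_j$ such that the Euclidean ray
  from $x$ in direction $v$ meets $D$. There is $c > 0$, depending only on
  $K$ and $D$, such that $\sigma(\Omega_j) \geq c \ell$ and each of these
  rays meets $K$ in a chord of length at least $c$. Choose independent random
  trajectories $\tau_j$ according to the normalized flux measures on the
  $\Omega_j$. By \eqref{santalo}, the expected number that are longer than
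  $\eta$ is at most $2 \pi w/(c \ell \eta)$.

  Next we count intersections. Almost surely, different $\tau_j$ meet only
  transversally and inside the sheets. Let $f_j$ be the characteristic
  function of the set of states reached from $\Omega_j$, so $\sum_j f_j \leq
  1$. Parametrizing two lines by their intersection point and their
  directions gives
  \[\int_{\Omega_i}\int_{\Omega_j} |\tau \cap \tau'|\,d\sigma\,d\sigma
  = \iiint f_i(z,v) f_j(z,v')\,|\sin \angle(v,v')|\,dv\,dv'\,dz.\]
  The sum of the right hand sides over $i \neq j$ is at most $4 \pi^2 w$. So
  the expected number of intersecting pairs is at most $4 \pi^2 w/(c\ell)^2$.
  Fix an outcome for which the number of long trajectories plus the number of
  intersecting pairs is at most its expectation. Delete the long trajectories
  and one member of each intersecting pair, and let $J$ index the rest.

  It remains to replace each surviving trajectory $\tau$ by an essential arc
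  in an arbitrarily small neighborhood of it. Say $\tau$ starts at $(x,v)$
  and ends at $y$. Its image is a finite graph. If $y \in \partial L$, then
  any simple path from $x$ to $y$ in this graph will do.

  Suppose $y \in \partial K$. We claim that $\hol(\tau) \neq 1$. The
  development of $\tau$ has velocity $v$ while $\tau$ is in $K^\circ$, and
  velocity $-v$ while it is in $L^\circ$. So if $\hol(\tau) = 1$, then $y$
  lies on the line $x + \R v$, and $\tau$ leaves $K$ at $y$ with velocity
  $v$. Thus $y$ is the far end of the chord, and $|x - y| \geq c > \eta$.
  This contradicts \eqref{develop}.

  Now erase simple loops from $\tau$ one at a time. If all of them have
  trivial holonomy, we are left with a simple path of nontrivial holonomy,
  which is an essential arc. Otherwise the image of $\tau$ contains a simple
  closed curve $\beta$ of nontrivial holonomy. Follow a simple path in the
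  image from $x$ to its first point on $\beta$, go around $\beta$, and return
  along a nearby parallel copy of this path. After a small perturbation this
  is a simple arc with both endpoints near $x$. Its length is at most
  $3\eta$, and it is essential since its holonomy is nontrivial.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{main_section}

We begin with the lower bound.

\begin{lemma}\label{lower_lemma}
  If $\inf_N N^2 \delta_N(K,L) = 0$, then $\nu_K = \nu_L$.
\end{lemma}
\begin{proof}
  Since $\delta_N$ is nonincreasing, there is a sequence $N \to \infty$ along
  which we have polygonal partial dissections with at most $N$ pieces and $w
  = o(N^{-2})$. Fix $0 < a < b$, and fix $\gamma > 0$ which is small compared
  to $a$. All limits below are taken along our sequence with $a$, $b$, and
  $\gamma$ fixed.

  Let $M = \lceil N/\gamma \rceil$, and let $h$ be the length of $\partial K$
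  divided by $M$. For $j \in \Z/M\Z$, let $I_j \subset \partial K$ be the
  open arc of length $h/2$ centered at the point with parameter $jh$. Apply
  Lemma~\ref{arc_lemma} with $\eta = \gamma h^2$. Since $w = o(h^2)$, we have
  $M - |J| = o(M)$. Say $\alpha_j$ runs from $x_j \in I_j$ to $y_j$.

  Call $j$ \define{good} if $j-1, j, j+1 \in J$ and every interval between
  $x_{j-1}$ and $x_{j+1}$ belongs to a strip. By Lemma~\ref{euler_lemma}, all
  but $24 \gamma M + o(M)$ indices are good. Let $X_j$ be the part of
  $\partial K$ from $x_j$ to $x_{j+1}$, when these points are defined. If all
  its intervals belong to strips, let $Y_j$ be the union of their opposites.
  The arcs $Y_j$ have disjoint interiors, so at most one of them occupies
  more than half of $\partial L$. If there is such a $Y_j$, remove $j$ and
  $j+1$ from the good indices. The arcs $X_j$ with $j$ good cover all of
  $\partial K$ except for a set of length $O(\gamma) + o(1)$.

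  Let $E$ be the set of good $j$ such that $X_j$ contains a
  $(\gamma,h)$-regular point with curvature in $[a,b]$. Then
  \begin{equation}\label{lengthK}
    \sum_{j \in E} \operatorname{length}(X_j) \geq \nu_K([a,b]) - O(\gamma) -
    o(1).
  \end{equation}
  Fix $j \in E$, and let $H$ be the common holonomy of $\alpha_{j-1}$,
  $\alpha_j$, and $\alpha_{j+1}$. By \eqref{develop}, we have $|x_i - H y_i|
  \leq 3 \gamma h^2$ for $i = j-1, j, j+1$. Both parts of
  Lemma~\ref{curvature_lemma} now give
  \begin{equation}\label{curvature_match}
    a - O(\gamma) \leq k(Hy_{j-1}, Hy_j, Hy_{j+1}) \leq b + O(\gamma).
  \end{equation}
  The left hand side is positive by our choice of $\gamma$. So by
  Lemma~\ref{parallel_lemma}, the points $y_{j-1}, y_j, y_{j+1}$ lie on
  $\partial L$.

  For small $h$, the arcs $Y_{j-1}$ and $Y_j$ have chords of length at most
  $2h$, and hence have length at most $2 \Lambda h$. By
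  \eqref{curvature_match} and Lemma~\ref{curvature_lemma}(2), every
  $(\gamma,h)$-regular point of $Y_j$ has curvature in $[a - O(\gamma), b +
  O(\gamma)]$. Also, the tangent turns through an angle $O((b+1)h)$ along
  $X_j$, so
  \[\operatorname{length}(Y_j) \geq |x_j - x_{j+1}| - 6 \gamma h^2 = (1 -
  o(1)) \operatorname{length}(X_j),\]
  uniformly in $j \in E$. The $Y_j$ have disjoint interiors, and the points
  of $\partial L$ that are not regular have total length $o(1)$. Summing over
  $E$ and using \eqref{lengthK}, we obtain in the limit
  \[\nu_L\bigl([a - O(\gamma), b + O(\gamma)]\bigr) \geq \nu_K([a,b]) -
  O(\gamma).\]
  Letting $\gamma \to 0$ gives $\nu_L([a,b]) \geq \nu_K([a,b])$. The reverse
  inequality follows by exchanging $K$ and $L$.
\end{proof}

For the upper bounds, we count the pieces in the classical dissection of
polygons.

\begin{lemma}\label{polygon_lemma}
  For every $R \geq 1$ there is $C_R$ with the following property. Suppose
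  $P$ and $Q$ are convex polygons with at most $m$ sides, each of which has
  diameter at most $R$ and contains a disk of radius $1/R$. Then the one of
  smaller area can be cut into at most $C_R m$ convex pieces which can be
  placed in the other with disjoint interiors.
\end{lemma}
\begin{proof}
  Triangulate each polygon from the center of its disk. The longest side of
  each triangle has length in $[1/R,R]$. Three convex pieces turn the
  triangle into a rectangle on this side. By halving and restacking, followed
  by the usual three piece dissection between rectangles whose widths differ
  by a factor of at most two, we change the width to $1$. This uses a number
  of convex pieces bounded in terms of $R$. Stack the rectangles coming from
  $P$ in a column of width $1$, do the same for $Q$, and superimpose the two
  columns. At most $2m$ pairs of rectangles overlap. The intersections of the
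  pieces in these pairs are the required pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
  The lower bound in (1) is Lemma~\ref{lower_lemma}.

  Call the convex hull of a boundary arc its \define{cap}. If the arc has
  length $t$ and the tangent turns through an angle $\rho$ in its interior,
  then the cap has area at most $\rho t^2$. Divide each of $\partial K$ and
  $\partial L$ into arcs of length $h$ and at most one shorter arc. The caps
  in either body have total area at most $2 \pi h^2$. For small $h$,
  Lemma~\ref{polygon_lemma} applies to the two inscribed polygons with $R$
  depending only on $K$ and $L$. We get a partial dissection with $O(1/h)$
  pieces and waste at most $2 \pi h^2$. This proves the upper bound in (1).

  For (2), suppose $\nu_K = \nu_L$, fix $\gamma \in (0,1)$, and use the same
  arcs. Say that an arc of length $h$ has \define{type $q$} if more than half
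  of it consists of $(\gamma,h)$-regular points with $\lfloor \kappa/\gamma
  \rfloor = q$. By the Lebesgue density theorem, as $h \to 0$ all but
  $o(1/h)$ arcs have a type, and $\lfloor \kappa/\gamma \rfloor$ agrees with
  the type outside a set of length $o(1)$. Since $\nu_K = \nu_L$, we can pair
  arcs of $\partial K$ with arcs of $\partial L$ of the same positive type so
  that all but $o(1/h)$ arcs are either paired or of type $0$.

  A cap of type $0$ has area $O(\gamma h^3)$, and we discard it. Two paired
  arcs can be superimposed to within $O(\gamma h^2)$. Their caps then have
  symmetric difference of area $O(\gamma h^3)$, and we use the interior of
  their intersection as a piece. Subdivide each remaining arc into $\lceil
  1/\gamma \rceil$ equal arcs and discard the new caps. Their total area is
  $O(\gamma^2 h^2)$, and we have added only $o(1/h)$ vertices.

  So far we have discarded an area $O(\gamma h^2)$ from each body. What
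  remains is a pair of inscribed polygons whose areas differ by $O(\gamma
  h^2)$, to which we apply Lemma~\ref{polygon_lemma}. For all small $h$, this
  gives $O(1/h)$ pieces and waste $O(\gamma h^2)$. Hence $\limsup_N N^2
  \delta_N(K,L) = O(\gamma)$, and $\gamma$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{disk_cor}]
  We may assume $K$ is the unit disk. Suppose $\nu_L = \nu_K$. Then the
  integral of $\kappa$ over $\partial L$ is $2\pi$, so the tangent angle of
  $\partial L$ is absolutely continuous. Its derivative is at most $1$ almost
  everywhere. By Blaschke's rolling theorem (see \cite[Section 3.2]{Sc}), $L$
  contains a unit disk. Since $\lambda(L) = \pi$, it equals this disk.
\end{proof}

\section{Connected Borel pieces}\label{borel_section}

A \define{continuum} will mean a compact connected set with more than one
point. We use the classical device of making a set connected by having it
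meet every continuum; compare the connected graphs of Jones \cite{J}.

\begin{lemma}\label{connected_lemma}
  Suppose $k \geq 2$, $D \subset \R^k$ is a convex body, and $X \subset D$
  meets every continuum in $D$. Then $X$ is connected and locally connected.
\end{lemma}
\begin{proof}
  We show that $X \cap O$ is connected for every convex open set $O$. If not,
  it is covered by two disjoint open sets $V_1, V_2$ that both meet it. Then
  $V_1$ and $V_2$ both meet the domain $O \cap \inter D$, so this domain is
  separated by its relatively closed subset $F = (O \cap \inter D) \setminus
  (V_1 \cup V_2)$. A zero-dimensional set cannot separate a domain in $\R^k$
  \cite[Chapter IV]{HW}. Since $F$ is locally compact, it therefore contains
  a continuum. But $F$ is disjoint from $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{borel_thm}]
  After scaling and translating, assume that $A, B \subset [0,1/2)^k \subset
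  \T^k$ and $0 \notin \partial(B - A)$. A tuple $\mathbf{u} \in (\T^k)^d$
  defines an action of $\Z^d$ on $\T^k$ by translations. When it is free,
  give each orbit the metric $\rho$ coming from the sup norm on $\Z^d$. By
  \cite[Lemma 2.1 and the proof of Theorem 1.2]{MU}, if $d$ is large, then
  for almost every $\mathbf{u}$ the action is free and there is an integer $r
  \geq 1$ such that:
  \begin{enumerate}
  \item[(a)] there is a Borel bijection $\phi \colon A \to B$ with
  $\rho(x,\phi(x)) \leq r$ for all $x \in A$;
  \item[(b)] every $\rho$-ball of radius $r$ meets $A$.
  \end{enumerate}
  Let $\Gamma \leq \R^k$ be the preimage of the group generated by
  $\mathbf{u}$. Since $\partial(B-A)$ is null, we may choose $\mathbf{u}$ so
  that $\Gamma$ also avoids this set. Let
  \[S = \{y - x : x \in A,\ y \in B,\ \rho(x,y) \leq 4r\} \subset \Gamma.\]
  This set is finite, and $D_t = A \cap (B - t)$ is a convex body for each $t
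  \in S$. By Lemma~\ref{connected_lemma}, it suffices to find a Borel
  bijection $\psi \colon A \to B$ with $\rho(x,\psi(x)) \leq 4r$ such that
  for each $t \in S$, the piece $\{x : \psi(x) = x + t\}$ meets every
  continuum in $D_t$.

  Let $\Gamma_0 \leq \R$ be the countable group generated by the coordinates
  of elements of $\Gamma$. By Mycielski's theorem (see \cite[Section
  19.A]{K}), there are disjoint Cantor sets $C_{i,m,t,I} \subset I$ whose
  union meets each coset of $\Gamma_0$ at most once. Here $i, m \in \{1,
  \ldots, k\}$, $t \in S$, and $I$ ranges over rational open intervals. On
  each of these Cantor sets fix a Borel surjection $c \mapsto Y_c$ onto the
  space of compact subsets of $D_t$. If $c \in C_{i,m,t,I}$ and $Y_c$ has a
  point with $i$th coordinate $c$, call the lexicographically least such
  point a \define{candidate} of type $i$ with label $t$.

  For each coset of $\Gamma_0$, at most one candidate of type $i$ has its
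  $i$th coordinate in that coset. In particular, an orbit contains at most
  one candidate of each type. In every orbit that has a candidate, select the
  one of least type. The selected points and their labels are Borel.

  We claim that each continuum $Y \subset D_t$ contains a selected point with
  label $t$. Let $i$ be the first coordinate that is not constant on $Y$, and
  choose $I$ contained in the $i$th projection of $Y$. For each $m$ choose $c
  \in C_{i,m,t,I}$ with $Y_c = Y$. This gives $k$ candidates in $Y$ of type
  $i$ with label $t$, lying in distinct orbits. For each $i' < i$ they all
  have the same $i'$th coordinate, so at most one of these orbits contains a
  candidate of type $i'$. Since $i - 1 < k$, one of our candidates is
  selected.

  Finally, we modify $\phi$ on each orbit containing a selected point $p$.
  Let $t$ be its label. By (b), there are distinct points $x_0, \ldots, x_l
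  \in A$ with $x_0 = p$, $x_l = \phi^{-1}(p + t)$, and $\rho(x_{j-1},x_j)
  \leq 3r$ for $1 \leq j \leq l$. Choose the first such sequence, using a
  fixed enumeration of the finite sequences of displacements from $p$. Let
  $\psi(x_0) = \phi(x_l)$ and $\psi(x_j) = \phi(x_{j-1})$ for $1 \leq j \leq
  l$, and let $\psi = \phi$ elsewhere. Then $\psi$ is a Borel bijection, it
  moves points by at most $4r$ in the metric $\rho$, and $\psi(p) = p + t$
  for every selected point $p$ with label $t$.
\end{proof}

\appendix

\section{Marker sets for amenable groups}\label{marker_appendix}

Let $\Gamma$ be a group with a fixed finite generating set, and let $d$ be
the associated graph metric on the orbits of a free Borel action on $X$. A
set is \define{$r$-discrete} if its distinct points are at distance greater
than $r$. Say that the action has the \define{Boykin--Jackson property} if
for every sequence of natural numbers $r_0 < r_1 < \cdots$ there are Borel
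maximal $r_i$-discrete sets $C_i$ such that $\liminf_i d(x,C_i)/r_i = 0$ for
all $x \in X$. Marks and Unger use this property for $\Z^d$. They expect it
for nilpotent groups, and ask whether it holds for all finitely generated
amenable groups \cite[Problem A.3]{MU}. A positive answer would have implied
hyperfiniteness of their free actions. The following theorem closes this
route, but says nothing further about hyperfiniteness.

\begin{thm}
  Every free Borel action of a finitely generated group $\Gamma$ has the
  Boykin--Jackson property if and only if $\Gamma$ has polynomial growth.
\end{thm}
\begin{proof}
  Let $V(r)$ be the size of a ball of radius $r$ in $\Gamma$. If $\Gamma$
  does not have polynomial growth, then $V(2r)/V(r)$ is unbounded. So there
  is an increasing sequence $r_i$ with $\sum_i V(r_i/4)/V(r_i/2) < \infty$.
  Take a free action with an invariant probability measure $\mu$. If $C_i$ is
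  Borel and $r_i$-discrete, then $\mu(C_i) \leq 1/V(r_i/2)$. Hence
  \[\mu\{x : d(x,C_i) \leq r_i/4\} \leq V(r_i/4)/V(r_i/2).\]
  By the Borel--Cantelli lemma, $\liminf_i d(x,C_i)/r_i \geq 1/4$ almost
  everywhere.

  Conversely, if $\Gamma$ has polynomial growth, then $V(2r)/V(r)$ is bounded
  by the theorems of Gromov and Bass--Guivarc'h. Partition $\N$ into infinite
  sets $I_0, I_1, \ldots$. For $i \in I_k$, let $D_i$ be a Borel maximal
  $2^{-k} r_i$-discrete set. The number of points of $D_i$ in a ball of
  radius $r_i$ is bounded by some $m_k$ independent of $i$. By \cite{KST},
  $D_i$ is a union of $m_k$ Borel $r_i$-discrete sets $D_i^1, \ldots,
  D_i^{m_k}$. For each $x$, let $c_k(x)$ be the least $c$ such that
  \[\liminf_{i \in I_k} d(x,D_i^c)/r_i \leq 2^{-k}.\]
  Such a $c$ exists by the pigeonhole principle. The function $c_k$ is Borel,
  and it is constant on orbits since $r_i \to \infty$. So for $i \in I_k$ the
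  set $\{y : y \in D_i^{c_k(y)}\}$ is Borel and $r_i$-discrete. Extend it to
  a Borel maximal $r_i$-discrete set $C_i$. Then $\liminf_i d(x,C_i)/r_i \leq
  2^{-k}$ for every $x$ and $k$.
\end{proof}

\begin{thebibliography}{UVW}

\bibitem[DdG]{DdG} T.~Dekker and J.~de Groot, \emph{Decompositions of a
sphere}, Fund. Math. 43 (1956), 185--194.

\bibitem[DHK]{DHK} L.~Dubins, M.~Hirsch, and J.~Karush, \emph{Scissor
congruence}, Israel J. Math. 1 (1963), 239--247.

\bibitem[GMP]{GMP} \L.~Grabowski, A.~M\'ath\'e, and O.~Pikhurko,
\emph{Measurable circle squaring}, Ann. of Math. 185 (2017), 671--710.

\bibitem[HR]{HR} E.~Hertel and C.~Richter, \emph{Squaring the circle by
dissection}, Beitr\"age Algebra Geom. 44 (2003), 47--55.

\bibitem[HW]{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory},
Princeton University Press, 1941.

\bibitem[J]{J} F.~B.~Jones, \emph{Connected and disconnected plane sets and
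the functional equation $f(x)+f(y)=f(x+y)$}, Bull. Amer. Math. Soc. 48
(1942), 115--120.

\bibitem[K]{K} A.~S.~Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[KST]{KST} A.~S.~Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel
chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem[KKU]{KKU} E.~Kranakis, D.~Krizanc, and J.~Urrutia, \emph{Efficient
regular polygon dissections}, Geom. Dedicata 80 (2000), 247--262.

\bibitem[L]{L} M.~Laczkovich, \emph{Equidecomposability and discrepancy; a
solution of Tarski's circle-squaring problem}, J. Reine Angew. Math. 404
(1990), 77--117.

\bibitem[MU]{MU} A.~S.~Marks and S.~T.~Unger, \emph{Borel circle squaring},
Ann. of Math. 186 (2017), 581--605.

\bibitem[MNP]{MNP} A.~M\'ath\'e, J.~A.~Noel, and O.~Pikhurko, \emph{Circle
squaring with pieces of small boundary and low Borel complexity},
arXiv:2202.01412.

\bibitem[Sa]{Sa} L.~A.~Santal\'o, \emph{Integral Geometry and Geometric
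Probability}, Addison-Wesley, 1976.

\bibitem[Sc]{Sc} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, second edition, Cambridge University Press, 2014.

\bibitem[T]{T} A.~Tarski, \emph{Probl\`eme 38}, Fund. Math. 7 (1925), 381.

\bibitem[UVW]{UVW} S.~Unger, N.~Varadarajan, and F.~Weilacher,
\emph{$G_\delta$ circle squaring}, arXiv:2601.19039.

\end{thebibliography}

\end{document}
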